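\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\ov{\overline}

\title{A short proof of the reverse Carleson embedding theorem for model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30J05, 30H10, 46E22}

\begin{document}

\begin{abstract}
Blandign\`eres, Fricain, Gaunard, Hartmann and Ross proved that a lower Carleson window condition near a sub-level set of an inner function $\Theta$ gives a reverse embedding of $(\Theta H^2)^\perp$. Their argument required the sub-level set to be connected, and Baranov removed this restriction by means of weighted Bernstein inequalities. We prove the general theorem directly from a pointwise estimate for differences and the Hardy--Littlewood maximal theorem. The proof covers $1<p<\infty$, uses no density theorem, and gives the optimal order of the amplification constant.
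\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\D^-$ its closure, and $m$ normalized Lebesgue measure on $\T=\partial\D$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$ and of the Hardy space $H^p$, and $M_+(\D^-)$ for the finite positive Borel measures on $\D^-$. The Carleson window over an arc $I\subset\T$ is
\[
S(I):=\Big\{0<|z|\le 1:\ \frac{z}{|z|}\in I,\ 1-|z|\le \frac{m(I)}{2}\Big\}.
\]
By Carleson's theorem \cite{Garnett}, $H^2$ embeds into $L^2(\mu)$ exactly when $\mu(S(I))\lesssim m(I)$ for all arcs. For such measures, Lef\`evre et al.\ \cite{LLQR} showed that the reverse inequality $\|f\|_2\lesssim\|f\|_{L^2(\mu)}$ is equivalent to $\mu(S(I))\gtrsim m(I)$. Hartmann et al.\ \cite{HMNO} later dispensed with the assumption that $\mu$ is a Carleson measure.

Now let $\Theta$ be a non-constant inner function, and for $1<p<\infty$ let
\[
K^p_\Theta:=\Big\{f\in H^p:\ \int_\T f\,\ov{\Theta h}\,dm=0\quad\forall h\in H^\infty\Big\},
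\]
so that $K^2_\Theta=(\Theta H^2)^\perp$. For these model spaces, fewer windows need to be tested. Extending work of Cohn \cite{Cohn}, Volberg and Treil \cite{VT} obtained the direct embedding from the upper bound on the windows that meet a sub-level set
\[
L(\Theta,\varepsilon):=\{z\in\D:|\Theta(z)|<\varepsilon\},\qquad 0<\varepsilon<1.
\]
The reverse counterpart is the main theorem of Blandign\`eres, Fricain, Gaunard, Hartmann and Ross \cite[Theorem 2.1]{BFGHR}. It asks for the lower bound on the windows that meet $L(\Theta,\varepsilon)$ after amplification by a suitable factor $N$.

Two proofs are given in \cite{BFGHR}. The first perturbs a Clark basis and needs $L(\Theta,\varepsilon)$ to be connected. The second, due to Baranov, works for every inner function, and was extended to $1<p<\infty$ in \cite{FHR}. It is the simplest earlier proof of the general case that we know. It takes three results from \cite{Bar05,Bar09}: a weighted Bernstein inequality with respect to Carleson measures, a lower bound for the weight, and the radial monotonicity of the $L^q$ norms of reproducing kernels. These are used to integrate $f'$ along carefully chosen segments in a Whitney decomposition. The argument is run for continuous functions, and Aleksandrov's density theorem then gives the rest.

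The purpose of this note is to give a proof that needs none of these results. Beyond basic function theory, it uses only the Hardy--Littlewood maximal theorem.

\section{Main result}

We fix three conventions. First, $NI$ is the arc concentric with $I$ of measure $Nm(I)$, with $NI=\T$ if $Nm(I)\ge1$. The window $S(NI)$ always has depth $Nm(I)/2$.\footnote{One might instead read $S(NI)$ as $S(\T)$ when $Nm(I)\ge1$. If $L(\Theta,\varepsilon)$ meets $S(\T)$, the hypothesis then covers all such arcs and our proof is unchanged. If it does not, as for $\Theta(z)=z$ and $\varepsilon<1/2$, that reading makes the hypothesis empty, so that even $\mu=0$ would satisfy it.} Second, a function $f\in H^p$ is defined on $\T$ by its radial limit where this exists and is finite, and by $0$ elsewhere. Thus $\|f\|_{L^p(\mu)}\in[0,\infty]$ makes sense for every $\mu\in M_+(\D^-)$. Third, we let
\[
Mf(\xi):=\sup_{s>0}\frac{1}{m(\{\tau\in\T:|\tau-\xi|<s\})}\int_{|\tau-\xi|<s}|f(\tau)|\,dm(\tau),\qquad \xi\in\T.
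\]
By the maximal theorem \cite[Chapter I]{Garnett}, for $1<p<\infty$ there is a constant $c_p\ge1$ such that $\|Mf\|_p\le c_p\|f\|_p$ for all $f\in L^p(m)$.

\begin{Theorem}\label{thm:main}
Let $\Theta$ be a non-constant inner function, $0<\varepsilon<1$ and $1<p<\infty$. Put $\lambda:=\max(1,\log(1/\varepsilon))$ and let $N\ge 3600\,c_p\lambda$. Suppose that $\mu\in M_+(\D^-)$ and $A>0$ satisfy
\begin{equation}\label{eq:hyp}
\mu(S(I))\ge A\,m(I)\quad\text{for all arcs $I$ with }S(NI)\cap L(\Theta,\varepsilon)\ne\varnothing.
\end{equation}
Then
\[
\|f\|_p\le 2A^{-1/p}\|f\|_{L^p(\mu)},\qquad\forall f\in K^p_\Theta.
\]
\end{Theorem}

For $p=2$ this contains \cite[Theorem 2.1]{BFGHR} together with Baranov's extension of it. We do not assume the direct embedding $K^2_\Theta\hookrightarrow L^2(\mu)$. When it holds, radial limits exist $\mu$-almost everywhere on $\T$ by \cite{Alek}, so our norm agrees with the one in \cite{BFGHR}. The order $\log(1/\varepsilon)$ of $N$ cannot be improved (Remark~\ref{rem:sharp}).

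As in \cite{BFGHR}, we compare $f$ with a step function and absorb the error. The saving comes from bounding this error \emph{pointwise on $\T$} by a small multiple of $Mf$, so that no derivative of $f$ has to be integrated inside the disk. Section~\ref{sec:model} proves the pointwise bound, and Section~\ref{sec:reverse} deduces the theorem by a stopping time of Calder\'on--Zygmund type.

\section{Model spaces}\label{sec:model}

Let $D(\xi,r)$ be the open disk with center $\xi$ and radius $r$, and put
\[
d(\xi):=\operatorname{dist}(\xi,L(\Theta,\varepsilon)),\qquad \xi\in\T.
\]
The set $L(\Theta,\varepsilon)$ is not empty, since otherwise $1/\Theta$ would be inner and $\Theta$ constant. Hence $d\le2$.

We recall one standard fact \cite[Chapter II, \S6]{Garnett}. If $|\Theta|$ is bounded away from zero near each point of an open arc of $\T$, then $\Theta$ continues analytically across that arc, by the formula $\Theta(z)=1/\ov{\Theta(1/\bar z)}$. We also use the reproducing kernels
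\[
k_z(\tau):=\frac{1-\ov{\Theta(z)}\Theta(\tau)}{1-\bar z\tau},\qquad z\in\D.
\]

The ingredients of the next lemma go back to Baranov. Identity \eqref{eq:diff} is the two-point form of his integral formula for $f'$ \cite{Bar05,Bar09}. Reflection and the maximal function are used in a similar way in the account of his Bernstein inequality given by Hartmann, Jaming and Kellay \cite[\S4.1]{HJK}.

\begin{Lemma}\label{lem:osc}
Let $f\in K^p_\Theta$, and let $\xi\in\T$ with $d(\xi)>0$. If $z\in\D^-$ and $|z-\xi|<d(\xi)/(4\lambda)$, then
\[
|f(z)-f(\xi)|\le 32\lambda\,\frac{|z-\xi|}{d(\xi)}\,Mf(\xi).
\]
\end{Lemma}

\begin{proof}
Write $d=d(\xi)$ and $R=d/(2\lambda)\le d/2$. We have $\varepsilon\le|\Theta|\le1$ on $\D\cap D(\xi,d)$, and $|1/\bar z-\xi|=|z-\xi|/|z|<|z-\xi|$ for $|z|>1$. By reflection, $\Theta$ is therefore analytic on $D(\xi,d)$, with $\varepsilon\le|\Theta|\le1/\varepsilon$. So $\log|\Theta|$ is harmonic there and at most $\lambda$ in modulus. The gradient estimate for harmonic functions, applied on disks of radius $d/2$, gives
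\[
|\Theta'|\le|\Theta'/\Theta|=\big|\nabla\log|\Theta|\big|\le\frac{4\lambda}{d}=\frac2R
\]
on the convex set $\D^-\cap D(\xi,R)$.

Let $z\in\D\cap D(\xi,R/2)$. For almost every $\tau\in\T$ we have $|k_z(\tau)|=|\Theta(\tau)-\Theta(z)|/|\tau-z|$. This is at most $2/R$ if $|\tau-\xi|<R$, and at most $2/|\tau-z|\le4/|\tau-\xi|$ otherwise. Thus
\begin{equation}\label{eq:kernel}
|k_z(\tau)|\le\frac{4}{\max(R,|\tau-\xi|)}.
\end{equation}

Next, for $z,w\in\D$, Cauchy's formula gives
\begin{equation}\label{eq:diff}
\frac{f(z)-f(w)}{z-w}
=\int_\T\frac{f(\tau)\,\bar\tau\,dm(\tau)}{(1-z\bar\tau)(1-w\bar\tau)}
=\int_\T f(\tau)\,\ov{\tau k_z(\tau)k_w(\tau)}\,dm(\tau).
\end{equation}
The second equality holds because $\tau k_z(\tau)k_w(\tau)$ differs from $\tau(1-\bar z\tau)^{-1}(1-\bar w\tau)^{-1}$ by an element of $\Theta H^\infty$. By \eqref{eq:kernel} and \eqref{eq:diff}, $f$ is Lipschitz on $\D\cap D(\xi,R/2)$ with constant
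\[
16\int_\T\frac{|f(\tau)|\,dm(\tau)}{\max(R,|\tau-\xi|)^2}
=16\int_R^\infty\frac{2}{s^3}\int_{|\tau-\xi|<s}|f|\,dm\,ds
\le\frac{16}{R}\,Mf(\xi),
\]
where we used $m(\{\tau:|\tau-\xi|<s\})\le s/2$. The left side is finite, so $f$ has radial limits everywhere on $\T\cap D(\xi,R/2)$, and the Lipschitz bound extends to $\D^-\cap D(\xi,R/2)$. Since $16/R=32\lambda/d$, the lemma follows.
\end{proof}

\section{Reverse embeddings -- proof of Theorem~\ref{thm:main}}\label{sec:reverse}

The dyadic arcs of generation $n\ge1$ are the half-open arcs $\{e^{2\pi it}:j2^{-n}\le t<(j+1)2^{-n}\}$, $0\le j<2^n$. Call a dyadic arc $I$ \emph{heavy} if $\mu(S(I))\ge A\,m(I)$, and \emph{light} otherwise. Disjoint arcs have disjoint windows, and
\begin{equation}\label{eq:diam}
|z-\xi|\le\big(\tfrac12+2\pi\big)m(I)\le7m(I),\qquad z\in S(I),\ \xi\in I.
\end{equation}
The following lemma is a local form of an argument in \cite{HMNO}.

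\begin{Lemma}\label{lem:boundary}
Let $E\subset\T$ be a Borel set such that every dyadic arc meeting $E$ is heavy. Then $\mu(B)\ge A\,m(B)$ for every Borel set $B\subset E$.
\end{Lemma}

\begin{proof}
Let $K\subset B$ be compact. The windows over the arcs of generation $n$ that meet $K$ have total $\mu$-measure at least $A\,m(K)$. By \eqref{eq:diam}, they lie within distance $7\cdot2^{-n}$ of $K$. Since $\mu$ is finite, letting $n\to\infty$ gives $\mu(K)\ge A\,m(K)$. Now use the inner regularity of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $J$ is an arc with center $\zeta_J$, then $S(NJ)$ contains every nonzero point of $\D\cap D(\zeta_J,Nm(J)/2)$. As $L(\Theta,\varepsilon)$ is open, hypothesis \eqref{eq:hyp} shows that
\begin{equation}\label{eq:light}
d(\zeta_J)\ge Nm(J)/2\qquad\text{for every light arc }J.
\end{equation}
In particular, both arcs of generation $1$ are heavy, because $d\le2<N/4$.

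Starting from these two arcs, keep replacing an arc by its two halves as long as both halves are heavy. Let $\mathcal W$ be the family of arcs at which this process stops, and let $E=\T\setminus\bigcup_{I\in\mathcal W}I$. The arcs of $\mathcal W$ are disjoint and heavy, and every dyadic arc meeting $E$ is heavy.

Given $f\in K^p_\Theta$, define $F$ on $\T$ by
\[
F:=\inf_{S(I)}|f|\quad\text{on each }I\in\mathcal W,\qquad\qquad F:=|f|\quad\text{on }E.
\]
The sets $E$ and $S(I)$, $I\in\mathcal W$, are pairwise disjoint. So heaviness and Lemma~\ref{lem:boundary} give
\begin{equation}\label{eq:F}
A\|F\|_p^p\le\sum_{I\in\mathcal W}\int_{S(I)}|f|^p\,d\mu+\int_E|f|^p\,d\mu\le\|f\|_{L^p(\mu)}^p.
\end{equation}

Now let $\xi\in I\in\mathcal W$. One half $J$ of $I$ is light, and $|\xi-\zeta_J|\le\frac{3\pi}{2}m(I)\le5m(I)$. By \eqref{eq:light},
\[
d(\xi)\ge\frac N4\,m(I)-5m(I)\ge\frac N8\,m(I).
\]
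By \eqref{eq:diam}, every $z\in S(I)$ then satisfies $|z-\xi|\le56\,d(\xi)/N<d(\xi)/(4\lambda)$. Lemma~\ref{lem:osc} yields
\[
|f(\xi)|\le|f(z)|+\frac{32\cdot56\,\lambda}{N}\,Mf(\xi)\le|f(z)|+\frac{Mf(\xi)}{2c_p}.
\]
Taking the infimum over $z\in S(I)$, we obtain
\[
|f|\le F+\frac{Mf}{2c_p}
\]
on each $I\in\mathcal W$. The same inequality is trivial on $E$. Hence, by \eqref{eq:F} and the maximal theorem,
\[
\|f\|_p\le A^{-1/p}\|f\|_{L^p(\mu)}+\tfrac12\|f\|_p.
\]
Since $\|f\|_p<\infty$, the theorem follows.
\end{proof}

\begin{Remark}\label{rem:sharp}
A Paley--Wiener example in \cite[\S6]{BFGHR} shows that some amplification is needed. A polynomial variant shows that an $N$ which works for all $\Theta$ must exceed $\ell/4$, where $\ell=\log(1/\varepsilon)$.

Suppose that $1\le N\le\ell/4$, and take an integer $n\ge\ell$. Let $\Theta(z)=z^{n+1}$, and let $\mu$ give mass $1/n$ to each $n$-th root of unity. If $S(NI)$ meets $L(\Theta,\varepsilon)$, then
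\[
\frac{Nm(I)}2>1-e^{-\ell/(n+1)}\ge\frac{\ell}{2(n+1)},
\]
so $m(I)>4/(n+1)\ge2/n$. Such an arc contains at least $n\,m(I)-1\ge n\,m(I)/2$ of the roots, and \eqref{eq:hyp} holds with $A=1/2$. Yet $z^n-1$ belongs to $K^p_\Theta$ and vanishes $\mu$-almost everywhere.
\end{Remark}

\begin{Remark}
Lemma~\ref{lem:boundary} also gives the second reverse embedding theorem of \cite[Theorem 2.2]{BFGHR}. Let $\Sigma\subset\T$ be a measurable set with $\|f\|_2^2\le C\int_\Sigma|f|^2\,dm$ for all $f\in K^2_\Theta$, and suppose that $\mu(S(I))\ge A\,m(I)$ for all arcs meeting $\Sigma$. Apply the lemma to a Borel subset of $\Sigma$ of the same measure. This gives $\|f\|_2^2\le CA^{-1}\|f\|^2_{L^2(\mu)}$ for all $f\in K^2_\Theta$.
\end{Remark}

\end{document}
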